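\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Interface dynamics in a kinetic mixture]{Interface dynamics in a kinetic mixture:\\ the sharp interface limit for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-species Vlasov--Fokker--Planck model of phase segregation on a three-dimensional torus. Manzi and Marra found by formal expansions that its interfaces follow the Otto--E combination of the Mullins--Sekerka and Hele-Shaw motions. We prove a sharp interface limit which is global in time, for all initial data whose excess free energy is of surface order. The limit satisfies the bulk equations, the flux conditions and the dissipation inequality. It satisfies the Gibbs--Thomson law up to an error bounded linearly by the free energy not carried by the interface. We also prove that such a solution coincides with a smooth one as long as the latter exists. Hence convergence of the initial densities and free energy suffices for convergence to the smooth motion. The Knudsen number may be fixed or tend to zero at any rate.
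\end{abstract}

\maketitle

\section{Introduction}

A binary fluid cooled below its critical temperature separates into domains of two phases. At late times the domain walls are thin and move by surface tension. Droplets disappear and necks break, so a description of coarsening has to continue through singularities. In this paper we obtain such a description for the kinetic model of Manzi and Marra \cite{MM}, in which two species repel each other and exchange energy with a heat bath.

The distributions $f_i(x,v,\tau)$, with densities $\rho_i=\int f_i\,dv$, solve
\begin{equation}\label{VFP}
\partial_\tau f_i+\frac1\kappa\big(v\cdot\nabla_xf_i-\nabla_xV_i\cdot\nabla_vf_i\big)
=\frac1{\kappa^2}\nabla_v\cdot(\nabla_vf_i+vf_i),\qquad V_i=U\star\rho_j .
\end{equation}
Here and below $\{i,j\}=\{1,2\}$. The potential $U\ge0$ is smooth on $\R^3$, radial, nonincreasing in $|x|$, supported in the unit ball, and $\int U=1$. A change of units brings the model of \cite{MM} to this form, with a fixed Knudsen number $\kappa$. The diffusive limit proved in \cite{MM} is the limit $\kappa\to0$ on a fixed torus.

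In these units the coexistence region is parametrized by a fugacity $a>{\rm e}$. With $g(s)=a{\rm e}^{-s}$, the coexisting densities $\rho^-<\rho^+$ satisfy $\rho^\pm=g(\rho^\mp)$, and the pure phases are $(\rho^+,\rho^-)$ and $(\rho^-,\rho^+)$. Put
\[
\lambda=\rho^+-\rho^-,\qquad p=\rho^++\rho^-+\rho^+\rho^-,\qquad h(s)=s\log(s/a)-s,
\]
and let $M$ be the standard Maxwellian. The excess free energy is
\[
\cG(f)=\sum_i\iint f_i\log\frac{f_i}{\rho_iM}+\cF(\rho),\qquad
\cF(\rho)=\int\big[h(\rho_1)+h(\rho_2)+\rho_1\,U\star\rho_2+p\big]dx .
\]

Let $\tilde U$ be the integral of $U$ over two coordinates. By \cite{CCELM}, as stated in \cite[Theorem 1.1]{EGM}, there is a smooth \emph{front}: a solution of $w_i=g(\tilde U\star w_j)$ on $\R$, with $w_2(z)=w_1(-z)$, such that $w_1$ increases from $\rho^-$ to $\rho^+$ and approaches these values exponentially. The surface tension is \cite[Appendix B]{MM}
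\begin{equation}\label{sigma}
\sigma=\iint(z-z')\tilde U(z-z')\,w_2'(z)\,w_1(z')\,dz\,dz'>0 .
\end{equation}

On lengths $\e^{-1}$ and times $\e^{-3}$, the formal expansion of \cite[Section 6]{MM} leads to the following problem. A surface $\Gamma_t$ encloses the phase $(\rho^+,\rho^-)$, and two continuous chemical potentials $u_1,u_2$ satisfy
\begin{equation}\label{OE}
\left\{\begin{array}{ll}
\Delta u_i=0&\text{off }\Gamma_t,\\[2pt]
\lambda(u_1-u_2)=\sigma K&\text{on }\Gamma_t,\\[2pt]
\lambda V_\Gamma=[\rho_1\partial_\nu u_1]=-[\rho_2\partial_\nu u_2]&\text{on }\Gamma_t .
\end{array}\right.
\end{equation}
In our orientation $\nu$ is the outer normal, $K=\dv\nu$, $V_\Gamma$ is the normal velocity, and $[\,\cdot\,]$ is the outer minus the inner value. In terms of $u_1-u_2$ and $\rho_1u_1+\rho_2u_2$, the velocity is the sum of a Mullins--Sekerka and a Hele-Shaw term \cite[Section 7]{MM}. This is the model of Otto and E \cite{OE}.

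The expansion in \cite{MM} assumes a smooth interface, and its remainder is not estimated. Later rigorous work on such kinetic equations includes the stability of the one-dimensional front \cite{EGM} and the overdamped limit \cite{CT}. Rigorous sharp interface limits usually start from a macroscopic equation. For the Cahn--Hilliard equation see \cite{ABC} for smooth motions and \cite{Ch} for a global varifold limit. For Kac potentials see the formal analysis \cite{GL} and the spectral estimates \cite{Or}. For aggregation-diffusion equations, Hele-Shaw limits are obtained in \cite{KMW,JM} under the assumption, going back to \cite{LS}, that no energy is lost in the limit at positive times.

We start from the kinetic equation and make no assumption at positive times. Theorem \ref{main} gives convergence, for all times, to a \emph{dissipative solution} of \eqref{OE}. Theorem \ref{ws} is a weak--strong uniqueness and stability theorem for these solutions. Its closest predecessor is the theorem of Fischer, Hensel, Laux and Simon \cite{FHLS} for integer rectifiable varifold solutions of the Mullins--Sekerka flow. Their proof reduces to times at which the weak interface is a $C^1$ graph. That reduction is not available for our solutions, whose defect has no sign. Moreover the mobilities in \eqref{OE} depend on the phase.

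The main obstacle at the kinetic level is that the free energy allows very large local densities. A dense cluster of one species is an almost impenetrable wall for the other, so the dissipation does not directly control the chemical potentials. In Section \ref{sec:dens} we show that there are no such clusters outside a negligible set of times. The argument uses both the monotonicity of $U$ and the dimension.

The results are stated in Section \ref{sec:res}. Theorem \ref{main} is proved in Sections \ref{sec:comp}--\ref{sec:GT} and Theorem \ref{ws} in Section \ref{sec:ws}. Section \ref{sec:mot} returns to smooth motions. The appendices contain two static estimates.

\section{Sharp interface limit: Results}\label{sec:res}

Let $\Omega=\R^3/\mathbb Z^3$. We consider \eqref{VFP} on $\Lambda=\e^{-1}\Omega$, with any $\kappa=\kappa_\e\in(0,\kappa_0]$. The macroscopic variables are $r=\e x$ and $t=\e^3\tau$. We use one symbol for a function in either set of variables. Define
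\[
J_i=\frac1\kappa\int vf_i\,dv,\quad \Pi_i=\frac1\kappa\int(v\otimes v-I)f_i\,dv,\quad
D=\frac1{\kappa^2}\sum_i\int\frac{|\nabla_vf_i+vf_i|^2}{f_i}\,dv .
\]
By a solution of \eqref{VFP} we mean a nonnegative distributional solution, continuous in time with values in $L^1$, such that
\begin{equation}\label{H}
\cG(f(\tau))+\int_{\tau'}^\tau\!\!\int_\Lambda D\le\cG(f(\tau'))<\infty\qquad(0\le\tau'\le\tau).
\end{equation}
Classical solutions with rapid decay in $v$ satisfy \eqref{H} with equality. The macroscopic energy and currents are $E_\e(t)=\e^2\cG(f^\e)$ and $j_i^\e=\e^{-2}J_i$.

For $\chi\in BV(\Omega;\{0,1\})$ let $\Gamma$ be the reduced boundary of $\{\chi=1\}$, $|\Gamma|$ its area and $\nu$ its outer normal. We write $\dv_\Gamma X=(I-\nu\otimes\nu):\nabla X$.

\begin{defn}\label{def}
Let $\chi\in C([0,\infty);L^1(\Omega;\{0,1\}))$, let $u_1,u_2\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$, and let $\sigma|\Gamma_t|\le E(t)<\infty$ for all $t\ge0$. Put
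\begin{equation}\label{rhochi}
\rho_1=\rho^-+\lambda\chi,\qquad\rho_2=\rho^+-\lambda\chi,\qquad\psi=u_1-u_2 .
\end{equation}
Then $(\chi,u,E)$ is a \emph{dissipative solution} of \eqref{OE} if the following hold.
\begin{enumerate}
\item[(i)] $\partial_t\rho_i=\dv(\rho_i\nabla u_i)$ in distributions, for $i=1,2$.
\item[(ii)] $E(t)+\sum_i\int_{t'}^t\int_\Omega\rho_i|\nabla u_i|^2\le E(t')$ for all $0\le t'\le t$.
\item[(iii)] There is $C_*$ such that, for a.e.\ $t$ and all $X\in C^1(\Omega;\R^3)$,
\begin{equation}\label{GT}
\Big|\sigma\int_{\Gamma_t}\dv_\Gamma X-\lambda\int_\Omega\chi\dv(\psi X)\Big|
\le C_*\|\nabla X\|_\infty\big(E(t)-\sigma|\Gamma_t|\big).
\end{equation}
\end{enumerate}
\end{defn}

Condition (i) is the weak form of the first and third lines of \eqref{OE}. When $E(t)=\sigma|\Gamma_t|$, \eqref{GT} is the weak Gibbs--Thomson law of \cite{LS}. The idea of bounding a stress defect by an energy defect comes from fluid dynamics; see for instance \cite{FGSW}.

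\begin{thm}\label{main}
Let $f^\e$ be solutions of \eqref{VFP} with $E_\e(0)\le E_0$, and let $\e\to0$. There are a subsequence and a dissipative solution $(\chi,u,E)$ such that, for every $T<\infty$,
\[
\sup_{t\le T}\|f_i^\e(t)-\rho_i(t)M\|_{L^1(\Omega\times\R^3)}\to0 .
\]
Moreover $j_i^\e\to-\rho_i\nabla u_i$ in distributions, and $E_\e(t)\to E(t)$ for every $t\ge0$.
\end{thm}

A \emph{smooth solution} on $[0,T]$ consists of smoothly evolving nonempty closed surfaces $\bar\Gamma_t=\partial\{\bar\chi=1\}$ and continuous functions $\bar u_i$, smooth up to the interface from each side, which solve \eqref{OE}. Let $s$ be the signed distance from $\bar\Gamma_t$, negative where $\bar\chi=1$. Fix $s_0<1/2$ such that $\{|s|<3s_0\}$ is a tubular neighbourhood for all $t\le T$. Fix a smooth $0\le\zeta\le1$, equal to $1$ on $[-s_0,s_0]$ and supported in $(-2s_0,2s_0)$. Following \cite{FH,FHLS}, set $\xi=\zeta(s)(1-s^2)\nabla s$ and
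\[
\cE=E-\sigma|\Gamma_t|+\sigma\int_{\Gamma_t}(1-\xi\cdot\nu),\qquad
\cV=\int_\Omega|\chi-\bar\chi||s|,\qquad\cD=\cE+\cV .
\]

\begin{thm}\label{ws}
Given a smooth solution on $[0,T]$ and $C_*$, there is $C$ such that every dissipative solution with constant $C_*$ satisfies $\cD(t)\le C\,\cD(0)$ for $t\le T$.
\end{thm}

\begin{coro}\label{cor}
Let a smooth solution on $[0,T]$ be given, with densities $\bar\rho_i$. Assume that $\rho_1^\e(0)\to\bar\rho_1(0)$ in $L^1(\Omega)$ and $E_\e(0)\to\sigma|\bar\Gamma_0|$. Then on $[0,T]$ the convergences in Theorem \ref{main} hold for the whole family, with limits $\bar\rho_iM$, $-\bar\rho_i\nabla\bar u_i$ and $\sigma|\bar\Gamma_t|$.
\end{coro}

Besides \eqref{H}, we only use the first two moment equations,
\begin{equation}\label{mom}
\partial_\tau\rho_i+\dv J_i=0,\qquad
\kappa^2\partial_\tau J_i+J_i+\nabla\rho_i+\rho_i\nabla V_i+\kappa\dv\Pi_i=0 .
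\end{equation}
Since $\kappa J_i=\int(\nabla_vf_i+vf_i)$ and $\kappa\Pi_i=\int v\otimes(\nabla_vf_i+vf_i)$, the Schwarz inequality gives $|\Pi_i|^2\le D(3\rho_i+\kappa\operatorname{tr}\Pi_i)$, and
\begin{equation}\label{JPi}
|J_i|^2\le\rho_iD_i,\qquad|\Pi_i|\le C\big(\sqrt{\rho_iD}+D\big).
\end{equation}
Here $D_i$ is the $i$-th term of $D$. All constants are independent of $\e$ and $\kappa_\e$.

\section{Sharp interface limit: Compactness}\label{sec:comp}

We first write $\cF$ with a nonnegative density, by minimizing over one species as for the Widom--Rowlinson model. Let $H(\alpha|\beta)=\alpha\log(\alpha/\beta)-\alpha+\beta\ge(\sqrt\alpha-\sqrt\beta)^2$. Since $h(\alpha)+\alpha V=H(\alpha|g(V))-g(V)$, we have $\cF(\rho)=\int e[\rho]\,dx$ with
\begin{equation}\label{e}
e[\rho]=H\big(\rho_2|g(U\star\rho_1)\big)+W(\rho_1)+\big(U\star g(\rho_1)-g(U\star\rho_1)\big),\qquad W=h-g+p .
\end{equation}
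The last bracket is nonnegative because $g$ is convex.

The derivative $W'$ vanishes at $\rho^\pm$ and at the fixed point of $g$, which lies between them. Since $W''=1/s-a{\rm e}^{-s}$ has at most two zeros, there are no other critical points and $W''(\rho^\pm)>0$. Also $W(\rho^\pm)=0$. Hence $W(s)\ge c\dist(s,\{\rho^\pm\})^2$ on bounded sets, and $W(s)\ge cs\log s$ for large $s$. By the symmetry between the species,
\begin{equation}\label{apriori}
\sum_i\int_\Lambda\big[W(\rho_i)+H(\rho_i|g(V_i))\big]dx\le2E_0\e^{-2},\qquad
\int_0^\infty\!\!\int_\Lambda D\,dx\,d\tau\le E_0\e^{-2}.
\end{equation}

\begin{lem}\label{MMlem}
Let $\varrho=\min(\rho_1,a)$ and $\bar\varrho=U\star\varrho$. For every ball,
\[
\int_{B(x,R)}\big(|\varrho-\bar\varrho|^2+|\nabla\bar\varrho|^2+\dist(\bar\varrho,\{\rho^\pm\})^2\big)\le C\int_{B(x,R+1)}e[\rho].
\]
The same holds with both balls replaced by $\Lambda$.
\end{lem}

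\begin{proof}
We have $g(s)-g(s')-g'(s')(s-s')\ge c|\min(s,a)-\min(s',a)|^2$. Taking $s'=U\star\rho_1(x)$, we see that the last bracket of \eqref{e} controls the variance $\int U(x-y)|\varrho(y)-\bar\varrho(x)|^2dy$. Since $U\ge0$ has bounded second derivatives, $|\nabla U|^2\le CU$. So the variance controls the square of $\nabla\bar\varrho(x)=\int\nabla U(x-y)(\varrho(y)-\bar\varrho(x))dy$. The other two terms follow from the triangle inequality and the lower bound on $W$.
\end{proof}

\begin{prop}\label{comp}
Along a subsequence, $E_\e(t)\to E(t)$ for all $t$. Also $f_i^\e\to\rho_iM$ and $g(V_i^\e)\to\rho_i$ in $L^1$, locally uniformly in $t$. The limit has the form \eqref{rhochi}, with $\chi$ continuous in $L^1$ and bounded in $BV(\Omega;\{0,1\})$.
\end{prop}

\begin{proof}
The first claim is Helly's theorem. For the rest we argue as in \cite{Mo,AB}. Let $\Psi'=\dist(\cdot,\{\rho^\pm\})$. By Lemma \ref{MMlem}, $\int_\Omega|\nabla_r\Psi(\bar\varrho)|dr\le CE_0$. Thus $\bar\varrho$ stays in a compact subset of $L^1(\Omega)$, and its limits are bounded in $BV(\Omega;\{\rho^\pm\})$. By the lemma and \eqref{apriori}, $\rho^\e_1-\bar\varrho$ and $\rho^\e_i-g(V^\e_i)$ tend to $0$ in $L^1(\Omega)$, uniformly in time.

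By \eqref{JPi} and \eqref{apriori}, $j_i^\e$ is bounded in $L^2_tL^1_r$. Since $\partial_t\rho_i^\e+\dv_r j_i^\e=0$, the densities are equicontinuous in time in the dual of $C^1(\Omega)$. The Ascoli theorem gives their convergence. Finally $\|f_i^\e-\rho_i^\e M\|_{L^1(\Omega\times\R^3)}\le C\sqrt\e$ by the Csisz\'ar--Kullback inequality.
\end{proof}

\section{Sharp interface limit: Local densities}\label{sec:dens}

We work in microscopic variables and extend functions periodically to $\R^3$. Given $\tau$, put $I=[\tau,\tau+1]$ and
\[
\omega=\int_I\int_\Lambda D,\qquad G(x)^2=\int_I\int_{\R^3}{\rm e}^{-|x-y|}D\,dy\,d\tau' .
\]
Then $\|G\|_\infty^2+\|G\|_{L^2(\Lambda)}^2\le C\omega$, and the values of $G$ at points a bounded distance apart are comparable. By \eqref{apriori},
\begin{equation}\label{omega}
\int_0^\infty\e^{-1}\omega\,dt\le E_0 .
\end{equation}
We call $\tau$ \emph{good} if $\omega\le\e^{1/2}$. In this section $\tau$ is good, functions without a time argument are evaluated at $\tau$, and $o(1)$ is uniform over good times.

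For a Lipschitz function $\varphi$ supported in a ball of bounded radius, the continuity equation and \eqref{JPi} give
\begin{equation}\label{stab}
\Big|\Big(\int\varphi^2\rho_i(\tau')\Big)^{1/2}-\Big(\int\varphi^2\rho_i(\tau'')\Big)^{1/2}\Big|\le\|\nabla\varphi\|_\infty\sqrt\omega\qquad(\tau',\tau''\in I).
\end{equation}
Define the averaged relative fugacities and the regularized densities
\[
A_i=a^{-1}U\star(\rho_i{\rm e}^{V_i}),\qquad n_i=g(V_i)A_i .
\]

\begin{lem}\label{loc}
Assume $\int_{B(x,10)}(\rho_1+\rho_2)\le m$. Then $|\nabla^kA_i|\le C(m,k)G(x)$ on $B(x,4)$ for $k\ge1$, and
\begin{equation}\label{weak}
\Big|\int(\rho_i-n_i)\varphi\Big|\le C(m)G(x)\|\varphi\|_{C^2}\qquad\text{for }\varphi\in C^2_c(B(x,2)).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{stab}, the mass in $B(x,9)$ is bounded throughout $I$. Hence $V_i$ and its derivatives are bounded on $B(x,8)\times I$. Let $X\in C_c^2(B(x,5);\R^3)$ and put
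\[
F(\tau')=\int\rho_i(\dv X-\nabla V_i\cdot X)(\tau').
\]
Test the momentum equation in \eqref{mom} with $\theta X$, where $\theta(\tau')=6(\tau'-\tau)(\tau+1-\tau')$ on $I$. By \eqref{JPi}, $|\int_I\theta F|\le CG(x)\|X\|_{C^1}$. The continuity equations of the two species give $\int_I|F'|\le CG(x)\|X\|_{C^2}$. Since $\int_I\theta=1$, we get $|F(\tau)|\le CG(x)\|X\|_{C^2}$.

Replace $X$ by ${\rm e}^{V_i}X$ and put $q=\rho_i{\rm e}^{V_i}/a$. This gives
\[
\Big|\int q\dv X\Big|\le CG(x)\|X\|_{C^2}.
\]
Taking for $X$ translates of derivatives of $U$ proves the first claim. Next, $\varphi-U\star\varphi=\dv X$ for $X(y)=\int_0^1\!\int zU(z)\varphi(y-\alpha z)\,dz\,d\alpha$. So $|\int(q-A_i)\varphi|\le CG(x)\|\varphi\|_{C^2}$. Replacing $\varphi$ by $g(V_i)\varphi$ gives \eqref{weak}.
\end{proof}

\begin{prop}\label{nolump}
There is $m_*$, depending only on $a$, such that for small $\e$ and every good time
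\[
\sup_x\int_{B(x,1)}(\rho_1+\rho_2)\le m_*,\qquad\|A_i-1\|_\infty=o(1).
\]
\end{prop}

We grow a ball from a well chosen centre. Because $U$ is repulsive, a cluster outside the ball pushes particles into it, up to an error due to curvature. It therefore cannot hold a large mass near the boundary.

\begin{proof}
\emph{Step 1: the centre.} Let $R=\e^{-1/10}$. Divide $\Lambda$ into cubes $Q$ of side between $1/2$ and $1$, with total masses $m_Q$. By \eqref{apriori} and Jensen's inequality,
\[
\sum_{m_Q>R}m_Q\le C\e^{-2}/|\log\e| .
\]
Around each cube with $m_Q>R$ remove the ball of radius $|\log\e|^{1/4}m_Q^{1/2}$. Since $\sum m_Q^{3/2}\le(\sum m_Q)^{3/2}$, the volume removed is at most $C\e^{-3}|\log\e|^{-3/4}=o(|\Lambda|)$.

By averaging, there is a remaining point $y$ such that the first integrand in \eqref{apriori} has integral at most $C\e R^3=o(1)$ over $B(y,2R)$. Consequently $A_i(y)=1+o(1)$, and $\int_{B(x,2)}\rho_i\le a|B(x,2)|+o(1)$ for $|x-y|\le R+1$. By the choice of $y$ and \eqref{stab},
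\begin{equation}\label{growth}
\int_{B(x,1)}(\rho_1+\rho_2)(\tau')\le C\big(R+|\log\e|^{-1/2}|x-y|^2\big)\qquad(x\in\R^3,\ \tau'\in I).
\end{equation}

With $\theta$ as in Lemma \ref{loc}, define
\[
m(L)=\sup_x\int_I\theta\int_{B(x,1)\cap B(y,L)}(\rho_1+\rho_2).
\]
This is a continuous function of $L$. Below, $C_0$ is a sufficiently large absolute constant and $m_0=C_0a+2$. By \eqref{stab}, $m(R)\le C_0a+o(1)$. We claim that, uniformly for $R\le L\le2/\e$, the bound $m(L)\le m_0$ implies
\begin{equation}\label{boot}
A_i=1+o(1)\ \text{ on }B(y,L-12),\qquad m(L)\le C_0a+1+o(1).
\end{equation}
By continuity it then follows that $m(2/\e)\le m_0$. Together with \eqref{stab} and \eqref{boot}, this proves the proposition.

\emph{Step 2: the interior.} Assume $m(L)\le m_0$, and let $d(x)=L-|x-y|$. By \eqref{stab}, Lemma \ref{loc} applies at all points of the ball $\{d>12\}$. The oscillation of $A_i$ on this ball is at most
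\[
C\sup_x\int_{\{d>12\}}\frac{|\nabla A_i(z)|}{|x-z|^2}\,dz\le C\big(\|G\|_\infty+\|G\|_{L^2(\Lambda)}\big)=o(1).
\]
This is the first part of \eqref{boot}. Now let $\varphi$ be bounded in $C^2$, with support of bounded diameter in $\{d>17\}$. By \eqref{weak} and the continuity equation,
\begin{equation}\label{deep}
\int\rho_i(\tau')\,{\rm e}^{V_i(\tau)}\varphi=a\int\varphi+o(1)\qquad(\tau'\in I).
\end{equation}
Since $V_i\ge0$, this gives the required bound for the balls $B(x_0,1)$ with $d(x_0)>20$.

\emph{Step 3: the boundary layer.} Let $-1\le d(x_0)\le20$. We choose three cutoff functions.
\begin{itemize}
\item $\phi\in[0,1]$ depends only on the direction of $x-y$ and equals $1$ on $B(x_0,1)$. On $\{0\le d\le25\}$ it has bounded gradient and is supported in $B(x_0,30)$.
\item $k(d)\ge0$ is smooth for $d>0$, equals $d_+$ for $d\le22$, and vanishes for $d\ge25$.
\item For a small fixed $\delta>0$, $\vartheta(d)\in[0,1]$ is smooth, vanishes for $d\le\delta$, and equals $1$ for $d\ge2\delta$.
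\end{itemize}
Let $V^{\rm in}=U\star(\vartheta\rho_j)$. By \eqref{stab}, the mass in $\{d\ge\delta\}\cap B(x_0,31)$ is at most $Cm_0+o(1)$ throughout $I$. Hence on $B(x_0,30)$ we have $0\le V^{\rm in}\le Cm_0+o(1)$, with $C$ independent of $\delta$. By the continuity equation, $\nabla V^{\rm in}$ varies there by $o(1)$ during $I$.

Test the momentum equation with $\theta X$, where $X=k(d)\,\phi\,{\rm e}^{V^{\rm in}(\tau)}\nabla d$. This field is Lipschitz and vanishes outside $B(y,L)$. So \eqref{JPi} and $m(L)\le m_0$ give
\begin{equation}\label{virial}
\int_I\theta\int\rho_i(\dv X-\nabla V_i\cdot X)=o(1).
\end{equation}
Since $\nabla d\cdot\nabla\phi=0$ and $\Delta d=O(1/L)$,
\[
\dv X-\nabla V_i\cdot X=k'\phi\,{\rm e}^{V^{\rm in}(\tau)}-X\cdot\nabla U\star\big((1-\vartheta)\rho_j\big)+o(1)\mathbf 1_{\{X\ne0\}} .
\]

By monotonicity, $-\nabla U(x-z)$ is a bounded nonnegative multiple of $x-z$. For $|x-z|\le1$ we have $(x-z)\cdot\nabla d(x)\ge d(x)-d(z)-C/L$. Moreover
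\[
d(x)_+\big(d(z)-d(x)+C/L\big)_+\le C\big(d(z)_+^2+L^{-2}\big).
\]
Therefore, at every time in $I$,
\[
-X\cdot\nabla U\star\big((1-\vartheta)\rho_j\big)\ge-C(m_0)\int_{B(x_0,31)}\big(\min(d_+,2\delta)^2+L^{-2}\big)\rho_j\ge-C(m_0)\delta^2-o(1).
\]
For the first term of the integral we used \eqref{stab}. For the second we used \eqref{growth} and $L\ge R$.

Insert this in \eqref{virial}. Since $k'=1$ on $(0,22)$ and $V^{\rm in}=V_i$ on $\{d>22\}$,
\[
\int_I\theta\int_{B(x_0,1)\cap B(y,L)}\rho_i\le\int_I\theta\int_{\{d>22\}}\rho_i\,{\rm e}^{V_i(\tau)}|k'|\phi+C(m_0)\delta^2+o(1).
\]
By \eqref{deep}, applied to a smooth majorant, the first term on the right is at most $C_0a/2+o(1)$. Choosing $C(m_0)\delta^2\le1/2$ and summing over $i$ proves \eqref{boot}.
\end{proof}

\section{Sharp interface limit: Chemical potentials}\label{sec:chem}

At a good time, Lemma \ref{loc} now applies at every point. Thus $V_i$ and $n_i$ are bounded with all their derivatives, and $n_i\ge c$. By \eqref{weak}, $V_i-U\star n_j$ and its derivatives are $O(G)$. In particular $V_i\ge c$, so $c\le n_i\le a-c$. Furthermore
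\begin{equation}\label{mu}
\mu_i:=\log(n_i/a)+U\star n_j=\log A_i+O(G).
\end{equation}
We have the identity
\[
\cF(\rho)-\cF(n)=\sum_i\int\big[H(\rho_i|n_i)+\mu_i(\rho_i-n_i)\big]+\int(\rho_1-n_1)\,U\star(\rho_2-n_2).
\]
By \eqref{weak} and a partition of unity, the right side is at least $-C\int G\ge-C\e^{-3/2}$. Hence
\begin{equation}\label{Fn}
\e^2\cF(n)\le E_\e(t)+C\sqrt\e .
\end{equation}

Let $b(x)=G(x)^2+\int_{B(x,5)}e[n]$, so that $\int_\Lambda b\le C\e^{-2}$. By \eqref{e}, Lemma \ref{MMlem} for $n$, and the Poincar\'e inequality, $n$ is within $C\sqrt{b(x)}$ of one pure phase in $L^2(B(x,4))$. Let $P=(P_1,P_2)$ be the pure phase nearest to $n$ at each point. Using $\nabla n_i=n_i(\nabla\log A_i-\nabla V_i)$, we deduce
\begin{equation}\label{b}
|n-P|+|\mu_i|+|\nabla n_i|+\sum_{k=1}^3|\nabla^kV_i|\le C\sqrt{b(x)}\qquad\text{on }B(x,2).
\end{equation}

At good times define $u_i^\e=\e^{-1}\log A_i$, and set $u_i^\e=0$ at other times. Write $u_i^\e=c_i^\e(t)+\tilde u_i^\e$, where $\tilde u_i^\e$ has mean zero. Lemma \ref{loc} gives
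\begin{equation}\label{H1}
\|\tilde u_i^\e\|^2_{H^1(\Omega)}\le C\e^{-1}\omega .
\end{equation}
By \eqref{omega} we may assume $\tilde u_i^\e\rightharpoonup\tilde u_i$ in $L^2((0,\infty);H^1)$.

\begin{prop}\label{darcy}
We have $j_i^\e\to-\rho_i\nabla\tilde u_i$ in distributions. Conditions {\rm(i)} and {\rm(ii)} of Definition \ref{def} hold with $\tilde u_i$ in place of $u_i$.
\end{prop}

\begin{proof}
At a good time,
\[
\nabla\rho^\e_i+\rho^\e_i\nabla V_i=n_i\nabla\log A_i+(\nabla+\nabla V_i)(\rho^\e_i-n_i).
\]
Test this in microscopic variables with $\e X(\e x)$, where $X$ is smooth. By \eqref{weak} and \eqref{b}, the last term contributes at most $C\e\int_\Lambda G(\e+\sqrt b)\le C\sqrt\omega$. In macroscopic variables this says
\begin{equation}\label{force}
\e^{-1}\int_\Omega(\nabla\rho^\e_i+\rho^\e_i\nabla V_i)\cdot X=\int_\Omega n_i\nabla\tilde u_i^\e\cdot X+O(\e^{1/4}).
\end{equation}
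In the same variables the momentum equation is
\[
\kappa^2\e^3\partial_tj_i^\e+j_i^\e+\e^{-1}(\nabla\rho^\e_i+\rho^\e_i\nabla V_i)+\kappa\e^{-1}\dv\Pi_i=0 .
\]

Let $\mathcal S$ be the set of $\tau\ge1$ with $\int_{\tau-1}^{\tau+2}\int_\Lambda D\le\e^{1/2}$, and put $\theta_\e=(1-\dist(\tau,\mathcal S))_+$. This function vanishes at times which are not good. We have $|1-\theta_\e|\le\mathbf 1_{\mathcal S^c}$ and $\e^3|\partial_t\theta_\e|\le\mathbf 1_{\mathcal S^c}$, and $\mathcal S^c$ has $t$-measure $O(\e^{1/2})$.

Test the equation with $\theta_\e X$, where $X\in C_c^\infty((0,\infty)\times\Omega)$. The first term tends to zero, because $j_i^\e$ is bounded in $L^2_tL^1_r$. For the same reason $\theta_\e$ can be dropped in the second term. The last term is $O(\e)$, by \eqref{JPi} and $\iint D\,dr\,dt\le E_0\e^4$. By Propositions \ref{comp} and \ref{nolump}, $\theta_\e n_i\to\rho_i$ strongly in $L^2_{\rm loc}$. So \eqref{force} identifies the limit of $j_i^\e$, and (i) follows.

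For smooth $X_1,X_2$ supported in $(t',t)\times\Omega$, \eqref{H} and \eqref{JPi} give
\[
\sum_i\iint\big(2j_i^\e\cdot X_i-\rho_i^\e|X_i|^2\big)\le E_\e(t')-E_\e(t).
\]
Passing to the limit and maximizing over $X_i$ gives (ii).
\end{proof}

\section{Sharp interface limit: The Gibbs--Thomson law}\label{sec:GT}

From now on all variables are macroscopic. Let $\Phi$ be the smooth, compactly supported function with $\nabla\Phi(z)=-zU(z)$. Write $U_\e=\e^{-3}U(\cdot/\e)$ and $\Phi_\e=\e^{-3}\Phi(\cdot/\e)$. At a good time define
\[
e_\e=\e^{-1}e[n],\qquad\cA_\e^{\alpha\beta}=\e\,\partial_\alpha n_2\;\Phi_\e\star\partial_\beta n_1,\qquad
p_\e=\sum_ic_i^\e(n_i-P_i),
\]
and the stress $S_\e=(e_\e-p_\e)I+\cA_\e$. Let $\chi_\e$ be the indicator of $\{P_1=\rho^+\}$. By \eqref{b}, $\e\int|\nabla n|^2\le C$.

\begin{lem}\label{stress}
For smooth $X$, uniformly over good times,
\begin{equation}\label{Seq}
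\int S_\e^{\alpha\beta}\partial_\beta X_\alpha=\sum_i\int n_i\dv(\tilde u_i^\e X)+\lambda(c_1^\e-c_2^\e)\int\chi_\e\dv X+o(1).
\end{equation}
Moreover $\|p_\e\|_{L^2}\le C$, and $|S_\e|\le C(e_\e+\e^{-1}b+\e|\tilde u^\e|^2)$.
\end{lem}

\begin{proof}
Let $e^0=h(n_1)+h(n_2)+n_1U_\e\star n_2+p$. Then
\[
e^0-e[n]=n_1U_\e\star n_2-n_2U_\e\star n_1+g(n_1)-U_\e\star g(n_1).
\]
Integrated against a smooth $\varphi$, the first two terms give
\[
\iint U(z)\big(\varphi(r)-\varphi(r+\e z)\big)n_1(r)\,n_2(r+\e z)\,dz\,dr .
\]
Replacing $n_2(r+\e z)$ by $n_2(r)$ costs $O(\e^{3/2})$. What remains, and the contribution of the last two terms, is $O(\e^2)$ because $U$ is even. Thus
\begin{equation}\label{e0}
\e^{-1}\int\varphi\,e^0=\int\varphi\,e_\e+O(\sqrt\e).
\end{equation}

Integration by parts gives
\[
-\frac1\e\sum_i\int\mu_iX\cdot\nabla n_i=\frac1\e\int e^0\dv X
+\frac1\e\iint U_\e(r-r')\,n_1(r)\big(X(r)-X(r')\big)\cdot\nabla n_2(r').
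\]
Expand $X$ around $r'$ and use $rU_\e(r)=-\e^2\nabla\Phi_\e(r)$. The last term becomes $\int\cA_\e^{\alpha\beta}\partial_\beta X_\alpha+O(\sqrt\e)$. By \eqref{mu}, the left side is $\sum_i\int n_i\dv(u_i^\e X)$, up to an error $C\e^{-1}\int G|\nabla n|\le C\sqrt\omega$. Splitting $u_i^\e=c_i^\e+\tilde u_i^\e$ gives \eqref{Seq}.

By \eqref{mu} and \eqref{b}, $\e|c_i^\e|\le C\sqrt b+\e|\tilde u_i^\e|$ at every point. With \eqref{b} this gives the bound on $S_\e$. Integrating its square gives $|c_i^\e|\le C\e^{-1/2}$. Since $\|n-P\|_{L^2}\le C\e^{1/2}$, the function $p_\e$ is bounded in $L^2$.
\end{proof}

The volume $\int\chi(t)$ is constant. If it is $0$ or $1$, then \eqref{GT} is trivial and we take $u_i=\tilde u_i$. Assume it lies in $(0,1)$. By compactness there are finitely many smooth fields such that, for each $t\le T$, one of them satisfies $\int\chi(t)\dv X\ge1$. Since $S_\e$ is bounded in $L^1$, \eqref{Seq} and \eqref{H1} show that $\psi^\e=u_1^\e-u_2^\e$ satisfies
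\begin{equation}\label{psi}
\|\psi^\e(t)\|_{H^1}^2\le C_T(1+\e^{-1}\omega)\qquad(t\le T).
\end{equation}
Along a subsequence $c_1^\e-c_2^\e\rightharpoonup c$ in $L^2_{\rm loc}$. We define $u_1=\tilde u_1+c$ and $u_2=\tilde u_2$.

\begin{prop}\label{fixed}
Fix $t$. Suppose that, along a subsequence, $\e^{-1}\omega$ is bounded and $\psi^\e(t)\rightharpoonup\psi$ in $H^1$. Then $E(t)\ge\sigma|\Gamma_t|$, and \eqref{GT} holds for this $\psi$, with $C_*$ independent of $t$ and of the subsequence.
\end{prop}

\begin{proof}
We may assume that $e_\e$, $\cA_\e$ and $S_\e$ converge to measures $\mathfrak e$, $\cA$ and $S$. By \eqref{Fn}, $\mathfrak e(\Omega)\le E(t)$. Both $\e^{-1}G^2$ and $\e|\tilde u^\e|^2$ tend to zero in $L^1$, so Lemma \ref{stress} gives
\begin{equation}\label{divS}
|S|\le C\mathfrak e,\qquad\int\partial_\beta X_\alpha\,dS^{\alpha\beta}=\lambda\int\chi\dv(\psi X).
\end{equation}
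One integration by parts shows $\int\varphi(\cA_\e^{\alpha\beta}-\cA_\e^{\beta\alpha})=O(\sqrt\e)$. Hence $S$ is symmetric.

Let $\mathfrak e_0,\cA_0,S_0$ be the densities of these measures with respect to area on $\Gamma_t$. The limit of $p_\e$ is an $L^2$ function, so $S_0=\mathfrak e_0I+\cA_0$. Let $\mathsf P=I-\nu\otimes\nu$. Apply Lemma \ref{calib} to a countable dense set of directions, and let the direction tend to $-\nu$. This yields
\begin{equation}\label{tang}
|\mathsf P\cA_0\mathsf P|\le C(\mathfrak e_0-\sigma)\qquad\text{a.e.\ on }\Gamma_t .
\end{equation}
In particular $\mathfrak e_0\ge\sigma$, and so $E(t)\ge\sigma|\Gamma_t|$.

For the other components we blow up at a point $r_0\in\Gamma_t$. Use $\delta^{-1}X((r-r_0)/\delta)$ in \eqref{divS}, with $X\in C_c^\infty(\R^3;\R^3)$. The right side is $O(\delta^{1/2})$, because $\nabla\psi\in L^2$ and $\psi\in L^6$. For a.e.\ $r_0$, the left side tends to $S_0^{\alpha\beta}(r_0)\int_{\nu^\perp}\partial_\beta X_\alpha$ as $\delta\to0$. This follows from De Giorgi's structure theorem and the differentiation of measures \cite{AFP}. Hence $S_0\nu=0$.

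By symmetry $S_0=\mathsf PS_0\mathsf P$, and \eqref{tang} gives $|S_0-\sigma\mathsf P|\le C(\mathfrak e_0-\sigma)$. The singular part of $S$ is bounded by $C$ times that of $\mathfrak e$. So $S$ differs from the surface measure with density $\sigma\mathsf P$ by at most $C(\mathfrak e(\Omega)-\sigma|\Gamma_t|)$ in total variation. With \eqref{divS} this is \eqref{GT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{omega}, \eqref{psi} and Fatou's lemma, Proposition \ref{fixed} applies at a.e.\ $t$. So $E(t)\ge\sigma|\Gamma_t|$ a.e. This extends to all $t$ by approximation from the right, since $E$ is nonincreasing and the perimeter is lower semicontinuous.

Fix $X$. Let $z_\e(t)$ be the positive part of the left side minus the right side of \eqref{GT}, with $\psi^\e$ in place of $\psi$. By \eqref{psi}, $z_\e$ is bounded in $L^2(0,T)$. By Proposition \ref{fixed}, $z_\e\mathbf 1_{\{\omega\le N\e\}}\to0$ pointwise for each $N$. The set $\{\omega>N\e\}$ has measure at most $E_0/N$. Hence $z_\e\to0$ in $L^1(0,T)$.

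Since \eqref{GT} is a convex constraint on $\psi$, it holds a.e.\ for the weak limit $u_1-u_2$. Taking a countable dense set of fields $X$ gives (iii). The other assertions are Propositions \ref{comp} and \ref{darcy}.
\end{proof}

\section{Limiting equation: Weak--strong uniqueness}\label{sec:ws}

Parametrize $\bar\Gamma_t$ smoothly by maps $\gamma_t$ on a fixed surface $\Sigma$. In the tube $\cN=\{|s|<2s_0\}$ we use coordinates $r=\gamma_t(y)+s\bar\nu_t(y)$, with $dr=\mathcal J\,dy\,ds$. A subscript $s$ denotes the component of a vector along $\nabla s$, and a prime its orthogonal component.

Let $B$ be a smooth field equal to $\partial_t(\gamma_t+s\bar\nu_t)$ in $\cN$. Then $D_t=\partial_t+B\cdot\nabla$ is the time derivative at fixed $(y,s)$. In particular $D_t\bar\chi=0$. In $\cN$ we have
\begin{equation}\label{B}
(\nabla B+\nabla B^T)\nabla s=0,\qquad\partial_s\dv B=D_t\Delta s .
\end{equation}
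The first identity holds because the metric is $ds^2$ plus a form in $dy$ at all times. The second holds because $\dv B=D_t\log\mathcal J$ and $\Delta s=\partial_s\log\mathcal J$. Note also that $1-\xi\cdot\nu$ controls $s^2+|\nu-\nabla s|^2$ in $\cN$, and equals $1$ outside $\cN$.

A hat denotes the dissipative minus the smooth quantity, as in $\hat\chi=\chi-\bar\chi$. Put
\[
\|\varphi\|_*^2=\|\varphi\|_{L^2(\Omega)}^2+\int_\Sigma\sup_{|s|<2s_0}|\varphi|^2dy\le C\|\varphi\|_{H^1(\Omega)}^2 .
\]
Since $(\int|\hat\chi|ds)^2\le C\int|\hat\chi||s|ds$,
\begin{equation}\label{strip}
\int|\hat\chi||\varphi|\le C\cV^{1/2}\|\varphi\|_* .
\end{equation}

We regularize the height of the interface at a scale $\ell$ comparable to $\cD^{1/2}$. This device was used for two-phase Navier--Stokes flow in \cite{FH}. Let $\phi_k$ be a smooth partition of unity on $\Sigma$ at scale $\ell$, with bounded overlap, $|\nabla\phi_k|\le C/\ell$ and $\int\phi_k\ge c\ell^2$. The operator $P_\ell\varphi=\sum_k\phi_k\int\phi_k\varphi/\!\int\phi_k$ is symmetric and uniformly bounded on $L^2$ and on $H^1$. Its norm from $L^2$ to $H^1$ is $O(1/\ell)$. Define
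\[
\eta(y)=\int\zeta(s)\hat\chi(y,s)\,ds,\qquad\tilde\eta=P_\ell\eta .
\]
Let $\tilde\chi=\mathbf 1_{\{s<\tilde\eta(y)\}}$ in $\cN$, and $\tilde\chi=\bar\chi$ outside. The next lemma is proved in Appendix \ref{app:height}.

\begin{lem}\label{height}
If $\cD\le\ell^2$ and $\ell$ is small, then $\|\tilde\eta\|_\infty<s_0$ and
\[
\|\tilde\eta\|_{H^1(\Sigma)}\le C\ell,\qquad
\Big\|\int_{|s|<2s_0}|\chi-\tilde\chi|\,ds\Big\|_{L^2(\Sigma)}+\|\chi-\tilde\chi\|_{L^1(\Omega)}\le C\ell^2 .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{ws}]
Fix a small $\ell$ and an interval $[t_0,t_1]$ on which $\cD\le\ell^2$. Differential inequalities are understood in integrated form.

\emph{Step 1: the relative energy.} Put $\beta_i=\nabla\bar u_i+B$ and $Y_i=\rho_i\nabla\hat u_i+\hat\rho_i\beta_i$. Subtracting the equations (i) for the two solutions gives
\begin{equation}\label{test}
\frac d{dt}\int\hat\rho_i\varphi=\int\hat\rho_iD_t\varphi-\int Y_i\cdot\nabla\varphi .
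\end{equation}
By density this holds for every $\varphi$ which is $H^1$ in space and time. Define
\[
\cR=E-\sigma|\bar\Gamma_t|-\lambda\int\hat\chi\bar\psi .
\]
Then $\cR-\cE=\int\hat\chi(\sigma\dv\xi-\lambda\bar\psi)=O(\cV)$, because $\lambda\bar\psi=\sigma K$ on $\bar\Gamma_t$.

Use (ii), the energy identity of the smooth solution, and \eqref{test} with $\varphi=\bar u_i$. This gives
\[
\frac{d\cR}{dt}\le\sum_i\int\big(-Y_i\cdot\nabla\hat u_i-\bar\rho_i\nabla\bar u_i\cdot\nabla\hat u_i+\hat\rho_iB\cdot\nabla u_i-\hat\rho_iD_t\bar u_i\big).
\]
Since $\dv(\bar\rho_i\nabla\bar u_i)=-B\cdot\nabla\bar\rho_i$, the second term integrates to $\int\bar\rho_i\dv(\hat u_iB)$. Rearranging,
\begin{align*}
\frac{d\cR}{dt}\le{}&-\sum_i\int Y_i\cdot\nabla\hat u_i-\lambda\int\hat\chi\hat\psi\dv B\\
&+\Big\{\lambda\int\chi\dv(\psi B)-\lambda\int\bar\chi\dv(\bar\psi B)-\lambda\int\hat\chi(D_t\bar\psi+\bar\psi\dv B)\Big\}.
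\end{align*}

By \eqref{B}, $\dv_\Gamma B=(\dv B)\,\xi\cdot\nu+O(1-\xi\cdot\nu)$. So \eqref{GT} gives
\[
\lambda\int\chi\dv(\psi B)=\sigma\int\chi\dv(\xi\dv B)+O(\cE).
\]
This is where we need \eqref{GT} to be linear in the defect. The smooth solution satisfies the same relation with no error. Hence the braces equal
\[
\int\hat\chi\big[\sigma\dv(\xi\dv B)-\lambda D_t\bar\psi-\lambda\bar\psi\dv B\big]+O(\cE).
\]
By \eqref{B} the square bracket vanishes on $\bar\Gamma_t$, so it is $O(|s|)$. We conclude that
\begin{equation}\label{R}
\frac{d\cR}{dt}\le-\sum_i\int Y_i\cdot\nabla\hat u_i-\lambda\int\hat\chi\hat\psi\dv B+C\ell^2 .
\end{equation}

\emph{Step 2: what the dissipation controls.} Define $Z\ge0$ by
\[
Z^2=\sum_i\int_\cN\big(Y_{i,s}^2+|\nabla'\hat u_i|^2\big)+\sum_i\int_{\Omega\setminus\cN}|\nabla\hat u_i|^2 .
\]
Each of $Y_i$ and $\nabla\hat u_i$ is the sum of a field of $L^2$ norm $O(Z)$ and a field bounded by $C|\hat\chi|$. By \eqref{strip}, $\|\nabla\hat u_i\|_{H^{-1}}\le C(Z+\ell)$. This bounds the $L^2$ distance of $\hat u_i$ from its mean $\langle\hat u_i\rangle$. Integrating $\partial_s\hat u_i$ along the normals, we obtain
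\begin{equation}\label{ustar}
\|\hat u_i-\langle\hat u_i\rangle\|_*+\|\nabla\hat u_i\|_{L^1}\le C(Z+\ell).
\end{equation}

Next take $X=\xi$ in \eqref{GT}. We have $\dv_\Gamma\xi=(\dv\xi)\,\xi\cdot\nu+O((1-\xi\cdot\nu)^{1/2})$ and $\|\hat\chi\|_{L^1}\le C\ell$. So both $\lambda\int\chi\dv(\psi\xi)$ and $\lambda\int\chi\dv(\bar\psi\xi)$ equal $\sigma\int_{\bar\Gamma_t}K+O(\ell)$. Since $\int\chi\dv\xi=|\bar\Gamma_t|+O(\ell)$, \eqref{ustar} gives $|\langle\hat\psi\rangle|\le C(Z+\ell)$. By \eqref{strip}, the second term of \eqref{R} is therefore $O(\ell(Z+\ell))$.

Finally use \eqref{test} with the test function $\zeta(s)\varphi(y)/\mathcal J$. It gives $\|\partial_t\eta\|_{H^{-1}(\Sigma)}\le C(Z+\ell)$. With Lemma \ref{height} and the properties of $P_\ell$,
\begin{equation}\label{eta}
\|\partial_t\tilde\eta\|_{L^2}\le\frac C\ell(Z+\ell),\qquad\Big|\frac d{dt}\|\tilde\eta\|_{L^2}^2\Big|\le C\ell(Z+\ell).
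\end{equation}

\emph{Step 3: the cross terms.} Since $\int_{\Omega\setminus\cN}|\hat\chi|\le C\ell^2$, the definition of $Y_i$ gives
\begin{equation}\label{cross}
-\sum_i\int Y_i\cdot\nabla\hat u_i\le-cZ^2+C\ell^2-\sum_i\int_\cN\hat\rho_i\beta_i'\cdot\nabla'\hat u_i+\sum_i\int_\cN\frac{\hat\rho_i}{\rho_i}\beta_{i,s}Y_{i,s}.
\end{equation}

In the first integral replace $\hat\chi$ by $\tilde\chi-\bar\chi$. This costs $C\ell Z$, because $\|\chi-\tilde\chi\|_{L^2}\le C\ell$. The field $\beta_i'$ is Lipschitz across $\bar\Gamma_t$, since $\bar u_i$ is continuous, and it is tangent to $\bar\Gamma_t$. Integrate by parts in the region between $s=0$ and $s=\tilde\eta$. The result is bounded by
\[
C\int_\Sigma\big(|\tilde\eta|+|\nabla\tilde\eta|\big)\sup_s|\hat u_i-\langle\hat u_i\rangle|\,dy\le C\ell(Z+\ell).
\]

In the second integral we have $\hat\rho_i/\rho_i=\hat\rho_i\bar\rho_i/(\rho^+\rho^-)$. The flux $\bar\rho_i\beta_{i,s}$ is continuous across $\bar\Gamma_t$, by the last line of \eqref{OE}. Hence $\hat\rho_i\beta_{i,s}/\rho_i=\hat\chi\,(\alpha_i(y,t)+O(|s|))$ with smooth $\alpha_i$. Define
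\[
\varphi_i=\alpha_i\,\zeta(s)\int_{\tilde\eta}^s\big(\mathbf 1_{\{s'<\tilde\eta\}}-\mathbf 1_{\{s'<0\}}\big)ds',\qquad\varphi=\varphi_1-\varphi_2 .
\]
These functions vanish on $\{s=\tilde\eta\}$ and satisfy
\[
|\varphi_i|\le C|\tilde\eta|,\quad|D_t\varphi_i|\le C(|\tilde\eta|+|\partial_t\tilde\eta|),\quad
\nabla\varphi_i=\alpha_i(\tilde\chi-\bar\chi)\nabla s+O(|\tilde\eta|+|\nabla\tilde\eta|).
\]
By Lemma \ref{height} and \eqref{strip}, the last sum in \eqref{cross} equals $\sum_i\int Y_i\cdot\nabla\varphi_i+O(\ell(Z+\ell))$. By \eqref{test},
\[
\sum_i\int Y_i\cdot\nabla\varphi_i=\lambda\int\hat\chi D_t\varphi-\lambda\frac d{dt}\int\hat\chi\varphi .
\]

Split $\hat\chi=(\tilde\chi-\bar\chi)+(\chi-\tilde\chi)$. Because $\varphi$ vanishes on the moving surface $\{s=\tilde\eta\}$, the first part contributes only $-\lambda\int(\tilde\chi-\bar\chi)\varphi\dv B=O(\ell^2)$. For the second part, Lemma \ref{height} and \eqref{eta} give
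\[
\Big|\int(\chi-\tilde\chi)D_t\varphi\Big|\le C\ell(Z+\ell),\qquad\Big|\int(\chi-\tilde\chi)\varphi\Big|\le C\ell^3 .
\]
Collecting the estimates, for any fixed $N$,
\begin{equation}\label{final}
\frac d{dt}\Big(\cR+N\|\tilde\eta\|_{L^2}^2+\lambda\int(\chi-\tilde\chi)\varphi\Big)\le-cZ^2+C_N\ell(Z+\ell)\le C_N'\ell^2 .
\end{equation}

\emph{Step 4: conclusion.} Fix a small $\delta>0$. In $\{|s|>\delta\}$ the set $\{\hat\chi\ne0\}$ has perimeter and volume at most $C_\delta\ell^2$. By the embedding $BV\subset L^{3/2}$, its volume there is at most $C_\delta\ell^3$. With Lemma \ref{height},
\[
\cV\le C\|\tilde\eta\|_{L^2}^2+C\delta\ell^2+C_\delta\ell^3 .
\]
Conversely $\|\tilde\eta\|_{L^2}^2\le C\cV$. So we can fix $N$ and $C_1\ge1$ such that
\[
\cD-o(\ell^2)\le\cR+N\|\tilde\eta\|^2_{L^2}\le C_1\cD .
\]
By \eqref{final}, $\cD(t_1)\le C_1\cD(t_0)+C\ell^2(t_1-t_0)+o(\ell^2)$.

Choose $\ell_0$ and $t_*$ so that the last two terms sum to at most $\ell^2/2$ whenever $\ell\le\ell_0$ and $t_1-t_0\le t_*$. If $4C_1\cD(t_0)\le\ell^2$, the assumed bound $\cD\le\ell^2$ then improves to $\cD\le3\ell^2/4$. The function $\cD=E-\sigma\int\chi\dv\xi+\cV$ is the sum of a nonincreasing and a continuous function, so it has no upward jumps. Hence the bound persists up to time $\min(t_0+t_*,T)$.

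Taking the infimum over $\ell$, we get $\cD\le4C_1\cD(t_0)$ on this interval, provided $4C_1\cD(t_0)\le\ell_0^2$. Finitely many iterations prove the theorem when $\cD(0)$ is below a fixed constant. Otherwise it follows from the trivial bound $\cD(t)\le\cD(0)+C$.
\end{proof}

\section{Interface motion}\label{sec:mot}

\begin{proof}[Proof of Corollary \ref{cor}]
Every limit given by Theorem \ref{main} has $\cD(0)=0$. By Theorem \ref{ws}, $\chi=\bar\chi$ and $E=\sigma|\bar\Gamma_t|$ on $[0,T]$. Then (i) gives $\dv(\bar\rho_i\nabla\hat u_i)=0$, so $\nabla\hat u_i=0$. The limits do not depend on the subsequence, so the whole family converges.
\end{proof}

The corollary covers the data $f_i^\e=\rho_i^\e M$ with $\rho_i^\e=w_i(-s/\e)+o(\sqrt\e)$ uniformly. In particular it covers those of \cite[Section 6]{MM}, where the error is $O(\e)$. Indeed $e$ vanishes quadratically at the pure phases, so $e[\rho^\e]\le C{\rm e}^{-c|s|/\e}+o(\e)$. Dominated convergence gives $E_\e(0)\to|\bar\Gamma_0|\int_\R e[w]$, and $\int_\R e[w]=\sigma$ by Appendix \ref{app:sigma}. No correctors are needed in the initial data.

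After a singularity, Theorem \ref{main} still gives the bulk equations and both flux conditions exactly. It gives the exact weak Gibbs--Thomson law at almost every time with $E(t)=\sigma|\Gamma_t|$. We do not prove that this equality persists beyond singularities, or that the limit is unique there. The proof gives no rate in $\e$.

\appendix

\section{Surface tension}\label{app:sigma}

We keep the notation of Proposition \ref{fixed} and its proof.

\begin{lem}\label{calib}
Let $\nu_0$ be a unit vector, and let $\alpha,\beta$ be directions orthogonal to it. Then $|\cA^{\alpha\beta}|\le C(\mathfrak e-\sigma\,\nu_0\cdot D\chi)$ as measures.
\end{lem}

The proof calibrates the energy with the translates of the front. It is a dual form of the monotone transport used in \cite{CCELM}. See \cite{CEF} for calibrations of nonlocal functionals by fields of extremals.

\begin{proof}
The functions $v_1=w_1'$ and $v_2=-w_2'$ are nonnegative and solve $v_i=w_i\,\tilde U\star v_j$. Iterating this equation a sufficiently large even number of times gives
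\[
v_i(z)\ge c\int_{z-2}^{z+2}v_i\ge c\,v_j(z+s)\qquad(|s|\le1).
\]
In particular $v_i>0$. Define $T_s(w_1(z))=w_2(z+s)$, and $T_s=g$ outside $(\rho^-,\rho^+)$. Then $T_s$ is a decreasing bijection from $(0,\infty)$ onto $(0,a)$. It is locally bi-Lipschitz, uniformly for $|s|\le1$. Put
\[
F_s(x)=\int_{\rho^+}^xT_s,\qquad F_s^*(y)=\rho^+\rho^-+\int_{\rho^-}^yT_s^{-1},\qquad Q_s(x,y)=xy-F_s(x)-F_s^*(y).
\]
The function $Q_s$ vanishes on the graph of $T_s$, and $\partial_xQ_s=y-T_s(x)$. So on compact sets
\begin{equation}\label{Q}
Q_s(x,y)\ge c\big(|y-T_s(x)|^2+|x-T_s^{-1}(y)|^2\big).
\end{equation}

By the front equations, $\int\tilde U(s)T_s\,ds=\int\tilde U(s)T_s^{-1}ds=-h'$ on $(\rho^-,\rho^+)$. Outside this interval we use $g^{-1}=-h'$ and $h'+g=W'$. Thus
\[
h+\int\tilde U(s)F_s\,ds=h(\rho^+)+W_0,\qquad h+\int\tilde U(s)F^*_s\,ds=h(\rho^-)+\rho^+\rho^-,
\]
where $W_0$ equals $0$ on $[\rho^-,\rho^+]$ and $W$ outside. The constants add up to $-p$. With $s=z\cdot\nu_0$ we obtain
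\begin{multline}\label{id}
e^0(r)=W_0(n_1(r))+\int U(z)Q_s\big(n_1(r),n_2(r+\e z)\big)dz\\
+\int U(z)\big[F_s^*(n_2(r+\e z))-F_s^*(n_2(r))\big]dz .
\end{multline}

We have $F_s^*(\rho^-)-F_s^*(\rho^+)=\int w_1(z'-s)w_2'(z')dz'$. By \eqref{sigma}, therefore,
\[
\int zU(z)\big[F_s^*(\rho^-)-F_s^*(\rho^+)\big]dz=\sigma\nu_0 .
\]
Multiply \eqref{id} by $\e^{-1}\varphi^2$, with $\varphi$ smooth, and integrate. In the last term move the difference onto $\varphi^2$. That term tends to $\sigma\int\varphi^2\nu_0\cdot D\chi$. By \eqref{e0},
\begin{equation}\label{Qbound}
\limsup\frac1\e\iint\varphi^2\,U(z)\,Q_s\big(n_1(r),n_2(r+\e z)\big)\le\Xi:=\int\varphi^2\,d(\mathfrak e-\sigma\nu_0\cdot D\chi).
\end{equation}

Fix $\delta>0$ with $U\ge c$ on $B(0,2\delta)$, and let $\Delta$ be the disc of radius $\delta$ in $\nu_0^\perp$. For $|z|<\delta$ and $z'\in\Delta$, the points $z$ and $z+z'$ have the same $s$. By \eqref{Q}, both $n_2(r+\e z)$ and $n_2(r+\e z+\e z')$ are then compared with the same value $T_s(n_1(r))$. The same argument applies to $n_1$, with $T_s^{-1}(n_2)$. Shifting $\varphi$ by $O(\e)$ produces errors which vanish in the limit. Hence \eqref{Qbound} gives
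\[
\limsup\frac1\e\int_\Delta\|(\varphi n_i)(\cdot+\e z')-\varphi n_i\|_{L^2}^2\,dz'\le C\,\Xi\qquad(i=1,2).
\]

Let $k'$ be the component of $k\in2\pi\mathbb Z^3$ orthogonal to $\nu_0$. By Parseval's identity, the quantity on the left controls $\e^{-1}\sum_k\min(|\e k'|^2,1)|\widehat{\varphi n_i}(k)|^2$. On the other hand,
\[
\int\varphi^2\cA_\e^{\alpha\beta}=\e\int\partial_\alpha(\varphi n_2)\,\Phi_\e\star\partial_\beta(\varphi n_1)+O(\sqrt\e),
\]
and $\e^2|k_\alpha k_\beta\hat\Phi(\e k)|\le C\min(|\e k'|^2,1)$. So $|\int\varphi^2d\cA^{\alpha\beta}|\le C\,\Xi$ for every smooth $\varphi$, which proves the lemma.
\end{proof}

For the planar front itself, the terms $W_0$ and $Q_s$ in \eqref{id} vanish. The last term integrates over $\R$ to $\sigma$, and $e^0-e$ integrates to zero. Hence $\int_\R e[w]=\sigma$.

\section{The height function}\label{app:height}

\begin{proof}[Proof of Lemma \ref{height}]
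We use the slicing theorem for $BV$ functions and the area formula \cite[Chapters 2 and 3]{AFP}. For a.e.\ $y$, the jumps of $\chi(y,\cdot)$ on $(-2s_0,2s_0)$ are the points of $\Gamma$ over $y$. A jump is upward exactly when $\nu_s<0$. Let $N^+(y)$ be the number of upward jumps. Then $\int N^+dy\le C\cE$, and the total number of jumps is at most $1+2N^+$.

Let $\Sigma_b$ be the set of $y$ whose slice is not of the form $\mathbf 1_{\{s<s_1\}}$ with $|s_1|<s_0$. For a.e.\ $y\in\Sigma_b$, either $N^+\ge1$ or $\int|\hat\chi||s|ds\ge c$. So $|\Sigma_b|\le C\ell^2$. Off $\Sigma_b$ we have $s_1=\eta(y)$.

By the area formula, the integral of $|\nu_s|$ over the part of $\Gamma\cap\cN$ above $\Sigma_b$ is $O(\ell^2)$. Since $1\le|\nu_s|+(1-\xi\cdot\nu)$, this part has area $O(\ell^2)$. So does the part where $\nu_s<1/2$. The rest of $\Gamma\cap\cN$ projects injectively into $\Sigma$, with Jacobian bounded below, and $\int|\nu'|^2\le C\ell^2$ on it. Let $\mathfrak m$ be the projection onto $\Sigma$ of the area measure on $\Gamma\cap\cN$ weighted by $|\nu'|$. We have shown that
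\[
\mathfrak m=\mathfrak m_1\,dy+\mathfrak m_2,\qquad\|\mathfrak m_1\|_{L^2}\le C\ell,\qquad\mathfrak m_2(\Sigma)\le C\ell^2 .
\]

Let $q(y)=\int_{|s|<2s_0}|\chi-\mathbf 1_{\{s<\eta(y)\}}|\,ds$. The increments of $\eta$ and $q$ between $y$ and $y'$ are at most $C\int|\chi(y,s)-\chi(y',s)|ds$. So both functions are in $BV(\Sigma)$, with $|D\eta|+|Dq|\le C\mathfrak m$.

The function $q$ vanishes off $\Sigma_b$. Hence the absolutely continuous part of $Dq$ vanishes a.e.\ off $\Sigma_b$. By the two-dimensional embedding $BV\subset L^2$,
\[
\|q\|_{L^2}\le C\Big(|\Sigma_b|+\int_{\Sigma_b}\mathfrak m_1+\mathfrak m_2(\Sigma)\Big)\le C\ell^2 .
\]

Let $\Delta_k$ be a disc of radius $C\ell$ containing the supports of $\phi_k$ and of its neighbours. On the support of $\phi_k$, the Sobolev--Poincar\'e inequality gives
\[
\|\eta-\tilde\eta\|_{L^2}\le C\mathfrak m(\Delta_k),\qquad|\nabla\tilde\eta|\le C\ell^{-2}\mathfrak m(\Delta_k).
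\]
By bounded overlap,
\[
\sum_k\mathfrak m(\Delta_k)^2\le C\ell^2\|\mathfrak m_1\|_{L^2}^2+C\mathfrak m_2(\Sigma)^2\le C\ell^4 .
\]
Therefore $\|\eta-\tilde\eta\|_{L^2}\le C\ell^2$, $\|\nabla\tilde\eta\|_{L^2}\le C\ell$ and $\|\nabla\tilde\eta\|_\infty\le C$. Since also $\|\tilde\eta\|_{L^2}\le C\cV^{1/2}\le C\ell$, we get $\|\tilde\eta\|_\infty\le C\sqrt\ell$.

Finally, $\int|\chi-\tilde\chi|ds\le q+|\eta-\tilde\eta|$ in $\cN$, and $\int_{\Omega\setminus\cN}|\chi-\tilde\chi|\le C\cV$.
\end{proof}

\begin{thebibliography}{CCELM}

\bibitem[AB]{AB} G. Alberti, G. Bellettini, \emph{A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies}, European J. Appl. Math. 9 (1998), 261--284.

\bibitem[ABC]{ABC} N. Alikakos, P. Bates, X. Chen, \emph{Convergence of the Cahn--Hilliard equation to the Hele-Shaw model}, Arch. Ration. Mech. Anal. 128 (1994), 165--205.

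\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[CEF]{CEF} X. Cabr\'e, I. U. Erneta, J.-C. Felipe-Navarro, \emph{Null-Lagrangians and calibrations for general nonlocal functionals and an application to the viscosity theory}, arXiv preprint.

\bibitem[CCELM]{CCELM} E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz, R. Marra, \emph{Displacement convexity and minimal fronts at phase boundaries}, Arch. Ration. Mech. Anal. 194 (2009); arXiv:0706.0133.

\bibitem[Ch]{Ch} X. Chen, \emph{Global asymptotic limit of solutions of the Cahn--Hilliard equation}, J. Differential Geom. 44 (1996), 262--311.

\bibitem[CT]{CT} Y.-P. Choi, O. Tse, \emph{Quantified overdamped limit for kinetic Vlasov--Fokker--Planck equations with singular interaction forces}, arXiv:2012.00422.

\bibitem[EGM]{EGM} R. Esposito, Y. Guo, R. Marra, \emph{Stability of the front under a Vlasov--Fokker--Planck dynamics}, Arch. Ration. Mech. Anal. 195 (2010); arXiv:0708.3409.

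\bibitem[FGSW]{FGSW} E. Feireisl, P. Gwiazda, A. \'Swierczewska-Gwiazda, E. Wiedemann, \emph{Dissipative measure-valued solutions to the compressible Navier--Stokes system}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem[FH]{FH} J. Fischer, S. Hensel, \emph{Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal. 236 (2020), 967--1087.

\bibitem[FHLS]{FHLS} J. Fischer, S. Hensel, T. Laux, T. M. Simon, \emph{A weak--strong uniqueness principle for the Mullins--Sekerka equation}, arXiv:2404.02682.

\bibitem[GL]{GL} G. Giacomin, J. L. Lebowitz, \emph{Phase segregation dynamics in particle systems with long range interactions II: interface motion}, SIAM J. Appl. Math. 58 (1998), 1707--1729.

\bibitem[JM]{JM} J. Jang, A. Mellet, \emph{Cell-cell adhesion and multiphase Hele-Shaw problem as the singular limit of a Keller--Segel system}, arXiv:2606.10205.

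\bibitem[KMW]{KMW} I. Kim, A. Mellet, J. S.-H. Wu, \emph{Aggregation-diffusion phenomena: from microscopic models to free boundary problems}, arXiv:2401.01840.

\bibitem[LS]{LS} S. Luckhaus, T. Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995), 253--271.

\bibitem[MM]{MM} G. Manzi, R. Marra, \emph{Phase segregation and interface dynamics in kinetic systems}, arXiv:cond-mat/0503753.

\bibitem[Mo]{Mo} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Ration. Mech. Anal. 98 (1987), 123--142.

\bibitem[Or]{Or} E. Orlandi, \emph{Spectral properties of integral operators in problems of interface dynamics}, arXiv:1411.6896.

\bibitem[OE]{OE} F. Otto, W. E, \emph{Thermodynamically driven incompressible fluid mixtures}, J. Chem. Phys. 107 (1997), 10177--10184.

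\end{thebibliography}

\end{document}
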